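\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{requirement}{Requirement}

\newcommand{\XTT}{\textsf{XTT}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\Er}{\mathcal{S}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\fst}{\operatorname{\mathsf{fst}}}
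\newcommand{\snd}{\operatorname{\mathsf{snd}}}
\newcommand{\dom}{\operatorname{\mathsf{dom}}}
\newcommand{\cod}{\operatorname{\mathsf{cod}}}
\newcommand{\tcase}{\mathsf{case}}
\newcommand{\lift}{{\Uparrow}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\e}{\varepsilon}
\newcommand{\coe}[3]{\mathsf{coe}^{#2\to #3}_{#1}}
\newcommand{\hcom}[3]{\mathsf{hcom}^{#2\to #3}_{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\wN}{\widetilde{N}}

\title{Vertex Computability for Presheaf-Free Canonicity of \XTT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of canonicity for \XTT, the cubical theory of
extensional equality due to Sterling, Angiuli and Gratzer: in the initial
\XTT-algebra, each closed boolean equals exactly one of $\true$ and $\false$.
Earlier proofs glue the syntax to a category of presheaves, and must endow the
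resulting proof-relevant predicates with Kan operations and boundary
separation. We use a set model that ignores dimensions, together with an
ordinary predicate on terms that have no free variables, not even dimension
variables. Every closed equality proof is computable, composition is handled by
its boundary equation, and coercion takes a single induction.
\end{abstract}

\section{Introduction}

A canonicity theorem says that the equations of a type theory suffice to run
its programs. Proving one requires an invariant that all constructions of the
theory preserve, and the cost of the proof depends on how much this invariant
remembers. For cubical type theories it customarily remembers a great deal:
evidence of computability at every dimension, coherent under every dimension
substitution. We show that for \XTT~\cite{sag19}, whose paths express equality
and carry no further information, one can remember only which closed,
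zero-dimensional terms are computable.

\subsection{Computability: from predicates to families}

Tait's method~\cite{tait} assigns to each type a set of computable terms, by
recursion on the type. In the presence of universes it is unclear that this
recursion is well founded, and it may be ambiguous, since a type might equal
both $\bool$ and a function type, or two function types with different domains.
One remedy is to work with raw terms and an evaluation relation, as in Allen's
semantics~\cite{allen} and Huber's canonicity proof for cubical type
theory~\cite{huber}. Another, due to Shulman~\cite{shulman} and
Coquand~\cite{coquand}, is to replace predicates by proof-relevant
\emph{families}. This removes the ambiguity and lets one work modulo judgmental
equality. In exchange, each equation of the theory has to be verified for the
evidence of computability.

\subsection{Canonicity via cubical gluing}

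Sterling, Angiuli and Gratzer~\cite{sag19} prove canonicity for \XTT{} using
families valued in cubical sets. They define an inductive-recursive universe of
such families, give realizers for coercion and composition at each of its codes
(including composition in the universe itself), prove that the realizers
satisfy boundary separation, and check the equations of \XTT{} for them. Their
subsequent article~\cite{sag22} gives a more abstract, still proof-relevant,
argument by Artin gluing for a revised calculus.\footnote{We treat the calculus
of~\cite{sag19}. The revised one has, among other changes, case analysis on
disjunctions of constraints, which the model of Section~\ref{sec:erasure} does
not interpret.}

\subsection{Canonicity via consistency}

Observational type theories suggest another route. Altenkirch, McBride and
Swierstra~\cite{ams} observed that coercion need never inspect an equality
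proof, so that in a normalizing theory canonicity reduces to consistency. Pujet
and Tabareau~\cite{pt22,pt23} developed this approach; in~\cite{pt23} the
logical relation asks for no computational behavior of irrelevant proofs, and
consistency comes from a separate set model. These arguments rest on a
reduction relation, whereas the theorem for \XTT{} concerns an initial algebra,
in which reduction is not available.

\subsection{Our contribution: computability at the vertices}

We carry the observational strategy over to the initial \XTT-algebra. Three
observations make this possible.
\begin{enumerate}
\item Type-case makes $\Pi$ and $\Sigma$ injective, and a set model makes the
  type formers disjoint and supplies a well-founded order. Computability can
  therefore be a mere \emph{property} of equivalence classes of terms, and the
  equations between terms need no verification for it.
\item A closed dimension is $0$ or $1$. Hence a closed composite equals an end
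  of one of its tubes, and a closed application of an equality proof equals one
  of its endpoints.
\item By type-case and boundary separation, the shape of a line of types can be
  read off from its ends. To coerce along a line, it is thus enough that its
  two ends be computable.
\end{enumerate}
The last point is Lemma~\ref{lem:coe}, the heart of the proof. No cubical sets,
realizers for Kan operations, or separation lemma for realizers appear.

Two of our ingredients occur in~\cite{sag19} in other roles. That paper remarks
that \XTT{} can be modeled by erasing dimensions, and it uses type-case with
boundary separation to decompose a line of function types, with type checking
in view. We prove both facts in the form we need. Defining a logical relation
by recursion on the denotation of a type also has precedent; see Carneiro et
al.~\cite{carneiro}, who use denotations in a domain. To our knowledge, what is
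new here is that these ingredients reduce canonicity for \XTT{} to a predicate
at dimension zero.

\section{Lines and coercions in \XTT}\label{sec:xtt}

We recall the notion of \XTT-algebra from~\cite[Appendix~B of the extended
version]{sag19}. Named variables abbreviate the combinators of a category with
families (cwf), weakenings are silent, and $\e$ ranges over $\{0,1\}$. All
operations below commute with substitution. Homomorphisms preserve all the
structure strictly.

\paragraph*{Contexts and dimensions}
A \emph{cube} $\Psi$ is a finite list of dimension names, and a map
$\Phi\to\Psi$ assigns to each name in $\Psi$ either $0$, $1$, or a name in
$\Phi$. The category $\square_+$ adjoins to these a new initial object $\bot$,
which receives no map from any other cube. The empty cube is terminal. Any two
maps $r,s:\Psi\to[i]$ have an equalizer, and for $\Psi\neq\bot$ it is $\bot$
just when $\{r,s\}=\{0,1\}$.

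\begin{requirement}[Contexts]
There is a category $\Cx$ of contexts and substitutions with a terminal object
$\cdot$, and a split fibration $u:\Cx\to\square_+$ taking $\cdot$ to the empty
cube. Contexts over $\bot$ are initial.\footnote{One may further ask that such
contexts have just one type of each level and one element of each type. Both of
our constructions respect this condition.}
\end{requirement}

We write $\psi^\dagger:\psi^*\Gamma\to\Gamma$ for the chosen Cartesian lift of
$\psi$. A \emph{dimension} of $\Gamma$ is a map $u\Gamma\to[i]$; the only
dimensions of $\cdot$ are $0$ and $1$. Reindexing $\Gamma$ along the projection
$u\Gamma\times[i]\to u\Gamma$ gives a context $\Gamma[i]$, and reindexing along
the equalizer of $r,s$ gives $\Gamma.(r{=}s)$. Since the lifts are Cartesian,
\begin{equation}\label{eq:subst}
\begin{aligned}
\Cx(\Delta,\Gamma[i])&\cong
  \{(\sigma,r)\mid\sigma:\Delta\to\Gamma,\ r\text{ a dimension of }\Delta\},\\
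\Cx(\Delta,\Gamma.(r{=}s))&\cong\{\sigma:\Delta\to\Gamma\mid r\sigma=s\sigma\}.
\end{aligned}
\end{equation}

\begin{requirement}[Types and elements]
For each $k\in\mathbb N$ there is a cwf structure on $\Cx$, with types
$\Ty_k(\Gamma)$, elements $\El(\Gamma,A)$ and comprehensions $\Gamma.A$. For
$k\le l$ there are functorial lifts $\lift:\Ty_k\to\Ty_l$, with
$\El(\Gamma,\lift A)=\El(\Gamma,A)$ and $\Gamma.\lift A=\Gamma.A$. Every type
former commutes with lifting, and no element former is affected by lifting its
type arguments.
\end{requirement}

We write $A\sigma$ for substitution, and $E[N]$ for substitution of $N$ for the
last variable. A type or element $A$ in context $\Gamma[i]$ is a \emph{line}
over $\Gamma$. We write $A(r)$ for its instance along $(\id,r)$, and call
$A(0),A(1)$ its \emph{ends}. A line is \emph{constant} if it is weakened from
$\Gamma$. A \emph{closed} type or element is one in context $\cdot$, and a
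\emph{closed line} is one in context $\cdot[i]$.

\begin{requirement}[Boundary separation]
For any dimension $r$ of $\Gamma$, two types, or two elements of a type, are
equal if they agree in both $\Gamma.(r{=}0)$ and $\Gamma.(r{=}1)$.
\end{requirement}

By~\eqref{eq:subst}, the map $\Gamma[i].(i{=}\e)\to\Gamma[i]$ factors through
$(\id,\e)$. So \emph{two lines with the same ends are equal}.

\begin{requirement}[Connectives]
Each level has types $\Pi(D,E)$ and $\Sigma(D,E)$ with the usual operations and
$\beta,\eta$ laws, and a type $\bool$ with $\true$, $\false$ and a dependent
conditional satisfying its two $\beta$ laws. For $j<k$ there is
$\U_j\in\Ty_k(\Gamma)$, and $\El(-,\U_j)=\Ty_j$ as presheaves.

For a line of types $D$ and elements $N_\e:D(\e)$ there is a type
$\Eq(i.D,N_0,N_1)$ of the same level as $D$. A line $M:D$ with ends $N_0,N_1$
gives an element $\lambda i.M$ of it. An element $P$ of it gives
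$P\at r:D(r)$, subject to $P\at\e=N_\e$, $(\lambda i.M)\at r=M(r)$ and
$P=\lambda i.P\at i$.
\end{requirement}

\subsection{The Kan operations}

\begin{requirement}[Composition]
Given dimensions $r,r',s$ and $M:A$ in $\Gamma$, and lines $N_\e:A$ over
$\Gamma.(s{=}\e)$ with $N_\e(r)=M$, there is an element
$\hcom{A}{r}{r'}M\,[s{=}\e\mapsto j.N_\e]$ of $A$. It equals $M$ if $r=r'$ or if
both $N_\e$ are constant, and it equals $N_\e(r')$ if $s=\e$.
\end{requirement}

\begin{requirement}[Coercion]
Given a line of types $A$ and $M:A(r)$, there is an element
$\coe{i.A}{r}{r'}M:A(r')$. It equals $M$ if $r=r'$, and also if $A$ is constant
(\emph{regularity}). Furthermore:
\begin{align}
\bigl(\coe{i.\Pi(D,E)}{r}{r'}M\bigr)\,N
  &=\coe{i.E[\wN]}{r}{r'}\bigl(M\,\wN(r)\bigr),
  &\wN&=\coe{i.D}{r'}{i}N,\label{eq:coepi}\\
\coe{i.\Sigma(D,E)}{r}{r'}M
  &=\bigl\langle\wN(r'),\ \coe{i.E[\wN]}{r}{r'}(\snd M)\bigr\rangle,
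  &\wN&=\coe{i.D}{r}{i}(\fst M),\label{eq:coesg}
\end{align}
and, writing $B$ for $D$ with $s$ substituted for $i$,
\begin{equation}\label{eq:coeeq}
\bigl(\coe{j.\Eq(i.D,N_0,N_1)}{r}{r'}P\bigr)\at s
=\hcom{B(r')}{r}{r'}\bigl(\coe{j.B}{r}{r'}(P\at s)\bigr)\,
 \bigl[s{=}\e\mapsto j.\coe{j.B}{j}{r'}N_\e\bigr].
\end{equation}
\end{requirement}

\subsection{Type-case and the decomposition of lines}

\begin{requirement}[Type-case]
Let $C$ be a type of any level in $\Gamma$, and let there be given
\emph{branches} of type $C$:
\begin{itemize}
\item $M_\Pi$ and $M_\Sigma$ in $\Gamma,\ x:\U_k,\ y:x\to\U_k$;
\item $M_\Eq$ in
  $\Gamma,\ x_0:\U_k,\ x_1:\U_k,\ p:\Eq(i.\U_k,x_0,x_1),\ y_0:x_0,\ y_1:x_1$;
\item $M_\bool$ and $M_\U$ in $\Gamma$.
\end{itemize}
Here $x\to\U_k$ means $\Pi(\lift x,\U_k)$. Then each $X:\U_k$ gives an element
$\tcase(X):C$, and
\begin{gather*}
\tcase(\Pi(D,E))=M_\Pi[D,\lambda E],\qquad
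\tcase(\Sigma(D,E))=M_\Sigma[D,\lambda E],\\
\tcase(\Eq(i.D,N_0,N_1))=M_\Eq[D(0),D(1),\lambda i.D,N_0,N_1],\\
\tcase(\bool)=M_\bool,\qquad \tcase(\U_j)=M_\U.
\end{gather*}
\end{requirement}

This completes the definition. Its first consequence holds in every algebra.

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $Q$ be $\Pi$ or $\Sigma$.
\begin{enumerate}
\item If $Q(D,E)=Q(D',E')$, then $D=D'$ and $E=E'$.
\item If $A$ is a line of types with ends $A(\e)=Q(D_\e,E_\e)$, then
  $A=Q(D,E)$ for some $D,E$ with $D(\e)=D_\e$ and $E(\e)=E_\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use type-case on $\U_k$ with $C=\Sigma(x:\U_k).\,(x\to\U_k)$, taking
$\langle x,y\rangle$ for the $\Pi$ and $\Sigma$ branches and
$\langle\bool,\lambda\_.\bool\rangle$ for the others. For $X\in\Ty_k(\Gamma)$
put
\[
\dom X=\fst\tcase(X)\in\Ty_k(\Gamma),\qquad
\cod X=(\snd\tcase(X))\,z\in\Ty_k(\Gamma,z:\dom X).
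\]
These operations commute with substitution, and $\dom Q(D,E)=D$ and
$\cod Q(D,E)=E$. This proves (1). For (2), let $D=\dom A$ and $E=\cod A$. Then
$D(\e)=\dom(A(\e))=D_\e$, and likewise $E(\e)=E_\e$. So the lines $A$ and
$Q(D,E)$ have the same ends, and are equal.
\end{proof}

\section{Two models and canonicity}

Our goal is the main theorem of~\cite{sag19}. As there, the initial algebra is
the term model of a generalized algebraic theory~\cite{cartmell}; we use only
its universal property.\footnote{In~\cite{sag19} the sets $\Ty_k(\Gamma)$ are
also subject to a size bound. This is immaterial to the initial algebra, which
is countable and maps uniquely to algebras of any size, so we omit it.}

\begin{theorem}[Canonicity]\label{thm:main}
Every closed element of $\bool$ in the initial \XTT-algebra is equal to $\true$
or to $\false$, and not to both.
\end{theorem}

Like~\cite{sag19}, we assume Grothendieck universes
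$\V_0\in\V_1\in\dots\in\V_\omega$. We use neither excluded middle nor choice.

\subsection{The erasure model}\label{sec:erasure}

\begin{construction}[Codes]
A \emph{code} $c$ is a pair whose first component describes a type and whose
second component is a set $|c|$. We use five forms of code:
\begin{align*}
\mathsf{bl}&=\bigl((0),\{0,1\}\bigr), &
\mathsf{pi}(a,f)&=\bigl((2,a,f),\ \textstyle\prod_{v\in|a|}|f(v)|\bigr),\\
\mathsf{un}_j&=\bigl((1,j),T_j\bigr), &
\mathsf{sg}(a,f)&=\bigl((3,a,f),\ \textstyle\sum_{v\in|a|}|f(v)|\bigr),\\
&&\mathsf{eq}(a,y,z)&=\bigl((4,a,y,z),\ \{v\in|a|\mid v=y=z\}\bigr).
\end{align*}
By recursion on $k$, let $T_k\in\V_{k+1}$ be the least subset of $\V_k$ that
contains $\mathsf{bl}$ and $\mathsf{un}_j$ for $j<k$, and contains
$\mathsf{pi}(a,f)$, $\mathsf{sg}(a,f)$ and $\mathsf{eq}(a,y,z)$ whenever
$a\in T_k$, $f:|a|\to T_k$ and $y,z\in|a|$. Then $T_k\subseteq T_{k+1}$, and
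each member of $T_k$ has exactly one of these forms, in exactly one way.
\end{construction}

\begin{construction}[The algebra $\Er$]
A context is a pair $(\Psi,X)$ of an object of $\square_+$ and a set
$X\in\V_\omega$, where $X=\emptyset$ if $\Psi=\bot$. A substitution is a pair
of a map in $\square_+$ and a function, and $u$ is the first projection. The
terminal context is the empty cube with the set $\{*\}$. For $\psi:\Phi\to\Psi$
let $\psi^*(\Psi,X)$ be $(\Phi,X)$ if $\Phi\ne\bot$ and $(\bot,\emptyset)$
otherwise, and let $\psi^\dagger$ be $\psi$ paired with the inclusion. Put
\[
\Ty_k(\Psi,X)=(X\to T_k),\quad
\El((\Psi,X),A)=\textstyle\prod_{x\in X}|A(x)|,\quad
(\Psi,X).A=\bigl(\Psi,\sum_{x\in X}|A(x)|\bigr).
\]
Substitution is precomposition, and lifting is inclusion. Since $\Gamma[i]$ has
the same set as $\Gamma$, a line $A$ over $\Gamma$ is just a type or element in
$\Gamma$, and $A(r)=A$ for every dimension $r$.

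The remaining operations are defined pointwise in $x\in X$. The five type
formers are given by the five forms of code, and functions, pairs and booleans
have their set-theoretic meaning. We let
\[
\lambda i.M=M,\qquad P\at r=P,\qquad \coe{i.A}{r}{r'}M=M,\qquad
\hcom{A}{r}{r'}M\,[\dots]=M.
\]
Type-case inspects the form of a code. It passes $(a,f)$ to the $\Pi$ or
$\Sigma$ branch at $\mathsf{pi}(a,f)$ or $\mathsf{sg}(a,f)$, passes
$(a,a,a,y,z)$ to the $\Eq$ branch at $\mathsf{eq}(a,y,z)$, and selects the
remaining branches at $\mathsf{bl}$ and $\mathsf{un}_j$.
\end{construction}

\begin{lemma}
$\Er$ is an \XTT-algebra.
\end{lemma}

\begin{proof}
The lift $\psi^\dagger$ is Cartesian: if $\Phi\neq\bot$ its function is the
identity, and if $\Phi=\bot$ then $(\bot,\emptyset)$ is the only context whose
cube maps to $\Phi$. Reindexing is strictly functorial, and $(\bot,\emptyset)$
is initial. The cwf laws and the laws of $\Pi$, $\Sigma$ and $\bool$ are those
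of families of sets, and $|\mathsf{un}_j|=T_j$ gives $\El(-,\U_j)=\Ty_j$. The
operations are pointwise and ignore levels, so they respect substitution and
lifting. The equations of type-case hold by definition.

An element of $\Eq(i.D,N_0,N_1)$ is an element of $D$ equal to both $N_0$ and
$N_1$, which gives the laws of equality types. All Kan operations return their
principal argument, so they satisfy \eqref{eq:coepi}--\eqref{eq:coeeq} and
every equation that asks them to return $M$. If $s=\e$, the composite is
$M=N_\e(r)=N_\e(r')$, as required. Finally, for any dimension $r$ of
$\Gamma=(\Psi,X)$, at least one of $\Gamma.(r{=}0)$ and $\Gamma.(r{=}1)$ still
has the set $X$. Restriction to that context is the identity on types and
elements, which gives boundary separation.
\end{proof}

From now on $\Cx$ is an \XTT-algebra with a homomorphism $\sem{-}:\Cx\to\Er$;
the initial algebra is one. We say that a closed type of $\Cx$ has \emph{head}
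$\bool$, $\U_j$, $\Pi$, $\Sigma$ or $\Eq$ if it is equal to a type built with
that former. Heads $\U_j$ with different $j$ count as different.

\begin{lemma}[Heads and descent]\label{lem:heads}
The following hold in $\Cx$.
\begin{enumerate}
\item The closed elements $\true$ and $\false$ are distinct.
\item If the ends of a closed line of types have heads $h_0$ and $h_1$, then
  $h_0=h_1$. In particular, a closed type has at most one head.
\item There is a well-founded relation $\prec$ on closed types of all levels
  such that
  \[
  D\prec Q(D,E),\qquad E[N]\prec Q(D,E),\qquad
  D(\e)\prec\Eq(i.D,N_0,N_1),\qquad B\prec\U_j
  \]
  for $Q\in\{\Pi,\Sigma\}$, every closed $N:D$, and every $B\in\Ty_j(\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The contexts $\cdot$ and $\cdot[i]$ both denote the set $\{*\}$. So a closed
type, element or line denotes a single value, and a line has the same value as
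each of its ends. The values of $\true$ and $\false$ differ, and the value of a
type determines any head it has. This gives (1) and (2), the last assertion by
considering a constant line.

Let $B\prec A$ mean that $\sem B$ lies in the transitive closure of $\sem A$
under $\in$. This relation is well founded by $\in$-induction. The value of
$Q(D,E)$ is $\mathsf{pi}(a,f)$ or $\mathsf{sg}(a,f)$, where $a=\sem D$ and
$f(\sem N)=\sem{E[N]}$. The value of $\Eq(i.D,N_0,N_1)$ is
$\mathsf{eq}(\sem{D(\e)},\sem{N_0},\sem{N_1})$. Lastly,
$\sem B\in T_j=|\sem{\U_j}|$.
\end{proof}

\subsection{Computability of closed terms}

\begin{definition}\label{def:comp}
By recursion along $\prec$, we define when a closed type $A$ is
\emph{computable} and, if it is, a set $\R(A)\subseteq\El(\cdot,A)$ of
\emph{computable elements}. The type $A$ is computable just in the following
cases.
\begin{itemize}
\item $A=\bool$. Then $\R(A)=\{\true,\false\}$.
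\item $A=\U_j$. Then $\R(A)$ is the set of computable closed types of level $j$.
\item $A=\Pi(D,E)$, where $D$ is computable and $E[N]$ is computable for all
  $N\in\R(D)$. Then
  \[\R(A)=\{M\mid M\,N\in\R(E[N])\text{ for all }N\in\R(D)\}.\]
\item $A=\Sigma(D,E)$, with the same conditions on $D$ and $E$. Then
  \[\R(A)=\{M\mid\fst M\in\R(D)\text{ and }\snd M\in\R(E[\fst M])\}.\]
\item $A=\Eq(i.D,N_0,N_1)$, where each $D(\e)$ is computable and
  $N_\e\in\R(D(\e))$. Then $\R(A)=\El(\cdot,A)$.
\end{itemize}
\end{definition}

The recursion is legitimate by Lemma~\ref{lem:heads}(3). It is also
unambiguous. By Lemma~\ref{lem:heads}(2), at most one clause applies and $j$ is
determined. By Lemma~\ref{lem:decomp}(1), $D$ and $E$ are determined in the
$\Pi$ and $\Sigma$ clauses. In the last clause $\R(A)$ does not depend on
$D,N_0,N_1$.

\begin{lemma}[Lifting]\label{lem:lift}
If $A$ is computable, then so is $\lift A$, and $\R(\lift A)=\R(A)$.
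\end{lemma}

\begin{proof}
We use induction along $\prec$. Lifting takes $\bool$ to $\bool$ and $\U_j$ to
$\U_j$. It takes $Q(D,E)$ to $Q(\lift D,\lift E)$, where
$(\lift E)[N]=\lift(E[N])$, and it does not affect application or projections;
so the induction hypothesis for $D$ and the $E[N]$ gives the claim. It takes
$\Eq(i.D,N_0,N_1)$ to $\Eq(i.\lift D,N_0,N_1)$, which has the same elements and
is computable by the induction hypothesis for the $D(\e)$.
\end{proof}

\begin{lemma}[Coercion]\label{lem:coe}
Let $A$ be a closed line of types with computable ends. If $r,r'\in\{0,1\}$ and
$M\in\R(A(r))$, then $\coe{i.A}{r}{r'}M\in\R(A(r'))$.
\end{lemma}

\begin{proof}
We use induction on $A(0)$ along $\prec$, for all $A,r,r',M$ at once. Both ends
have a head, and by Lemma~\ref{lem:heads}(2) it is the same one.

If the head is $\bool$ or $\U_j$, then $A$ has the same ends as a constant
line. So $A$ is constant, and the coercion equals $M$ by regularity. If the
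head is $\Eq$, then every element of $A(r')$ is computable.

Otherwise $A=Q(D,E)$ with $Q\in\{\Pi,\Sigma\}$, by Lemma~\ref{lem:decomp}(2).
The ends of $D$ are computable and $D(0)\prec A(0)$, so the induction
hypothesis applies to $D$. Given $s\in\{0,1\}$ and $N\in\R(D(s))$, consider the
line $\wN=\coe{i.D}{s}{i}N$. It satisfies $\wN(s)=N$, and by the induction
hypothesis $\wN(\e)\in\R(D(\e))$. Hence the closed line $E[\wN]$ has computable
ends $E(\e)[\wN(\e)]$. Since $E(0)[\wN(0)]\prec A(0)$, the induction hypothesis
applies to this line too:
\begin{equation}\label{eq:ih}
\coe{i.E[\wN]}{r}{r'}\quad\text{maps}\quad
\R\bigl(E(r)[\wN(r)]\bigr)\quad\text{into}\quad\R\bigl(E(r')[\wN(r')]\bigr).
\end{equation}

If $Q=\Pi$, take $s=r'$ and any $N\in\R(D(r'))$. Then $M\,\wN(r)$ is
computable, so \eqref{eq:coepi} and \eqref{eq:ih} give
$(\coe{i.A}{r}{r'}M)\,N\in\R(E(r')[N])$, as required.

If $Q=\Sigma$, take $s=r$ and $N=\fst M$. Then $\wN(r')\in\R(D(r'))$ and
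$\snd M\in\R(E(r)[\wN(r)])$, so the pair in \eqref{eq:coesg} is computable
by~\eqref{eq:ih}.
\end{proof}

\subsection{The computability algebra}

It remains to see that everything definable is computable. We phrase this
induction as the construction of an algebra whose substitutions, types and
elements form \emph{subsets} of those of $\Cx$.

\begin{construction}[The algebra $\Pd$]
A context of $\Pd$ is a pair $(\Gamma,G)$ with $\Gamma$ a context of $\Cx$ and
$G\subseteq\Cx(\cdot,\Gamma)$. It lies over the cube $u\Gamma$.
\begin{itemize}
\item A substitution $(\Delta,H)\to(\Gamma,G)$ is a $\sigma:\Delta\to\Gamma$
  with $\sigma\delta\in G$ for all $\delta\in H$.
\item A type in $(\Gamma,G)$ is an $A\in\Ty_k(\Gamma)$ with $A\gamma$
  computable for all $\gamma\in G$.
\item An element of $A$ is an $M\in\El(\Gamma,A)$ with $M\gamma\in\R(A\gamma)$
  for all $\gamma\in G$.
\end{itemize}
The terminal context is $(\cdot,\{\id\})$, and
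\begin{align*}
(\Gamma,G).A&=\bigl(\Gamma.A,\ \{\langle\gamma,N\rangle\mid
   \gamma\in G,\ N\in\R(A\gamma)\}\bigr),\\
\psi^*(\Gamma,G)&=\bigl(\psi^*\Gamma,\ \{\delta\mid\psi^\dagger\delta\in G\}\bigr).
\end{align*}
All other operations are those of $\Cx$.
\end{construction}

By~\eqref{eq:subst}, the distinguished substitutions of $(\Gamma,G)[i]$ are the
pairs $(\gamma,\e)$ with $\gamma\in G$. Those of $(\Gamma,G).(r{=}s)$ are the
$\gamma\in G$ with $r\gamma=s\gamma$. Thus $\Pd$ tests a cube only at its
vertices.

\begin{theorem}\label{thm:fund}
$\Pd$ is an \XTT-algebra, and forgetting $G$ is a homomorphism $\Pd\to\Cx$.
\end{theorem}

\begin{proof}
\emph{Judgmental structure.} The three subsets are closed under identities,
composition and substitution. By the definition of $(\Gamma,G).A$, a
substitution $\langle\sigma,N\rangle$ belongs to $\Pd$ exactly when $\sigma$
and $N$ do, so comprehension has its universal property. Similarly, a
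substitution $\sigma$ into $\psi^*\Gamma$ belongs to $\Pd$ exactly when
$\psi^\dagger\sigma$ does, so $\psi^\dagger$ is Cartesian. The fibration is
split because $\id^\dagger=\id$ and
$(\psi\phi)^\dagger=\psi^\dagger\phi^\dagger$. If $\Gamma$ lies over $\bot$,
there is no substitution $\cdot\to\Gamma$; so $G=\emptyset$, all conditions on
$(\Gamma,G)$ are vacuous, and it is initial. By Lemma~\ref{lem:lift}, types are
closed under lifting, and lifting changes neither elements nor comprehensions.
The type $\U_j$ belongs to $\Pd$, and its elements are the types of level $j$
by the definition of $\R(\U_j)$.

\smallskip
\emph{Closure under the remaining operations.} We must show that an operation
applied to arguments from $\Pd$ is computable at each $\gamma\in G$. The
operation commutes with $\gamma$, so we may substitute $\gamma$ into its
arguments. Each dimension argument is then $0$ or $1$, each closed argument is
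computable, each argument under a dimension binder has computable ends, and
each argument under term binders is computable at all computable values of the
bound variables.
\begin{itemize}
\item \emph{Formation.} These are the clauses of Definition~\ref{def:comp}.
\item \emph{Functions and pairs.} Application and projections preserve
  computability by definition. So do abstraction and pairing, because
  $(\lambda M)\,N=M[N]$, $\fst\langle M,N\rangle=M$ and
  $\snd\langle M,N\rangle=N$.
\item \emph{Booleans.} The constants are computable. A computable scrutinee is
  one of them, so the conditional equals one of its branches, which is
  computable at the required type.
\item \emph{Equality.} An abstraction $\lambda i.M$ is computable, like every
  element of its type. An application is $P\at\e=N_\e$, and $N_\e\in\R(D(\e))$
  by hypothesis.
\item \emph{Composition.} We have $s\gamma=\e$ for some $\e$. Then $\gamma$ is a
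  distinguished substitution of $(\Gamma,G).(s{=}\e)$, so $N_\e\gamma$ is a
  closed line with computable ends. The composite equals one of these ends.
\item \emph{Coercion.} This is Lemma~\ref{lem:coe}.
\item \emph{Type-case.} The scrutinee is a computable type of level $k$, so it
  falls under a clause of Definition~\ref{def:comp}, and the type-case equals
  the corresponding branch. We need only check that the arguments passed to the
  branch are computable. For $Q(D,E)$, we have $D\in\R(\U_k)$, and
  $\lambda E\in\R(D\to\U_k)$ because $E[N]\in\R(\U_k)$ for all
  $N\in\R(D)=\R(\lift D)$. For $\Eq(i.D,N_0,N_1)$, the $D(\e)$ and $N_\e$ are
  computable by that clause, and $\lambda i.D$ is computable as an element of a
  computable equality type. The other two branches take no arguments.
\end{itemize}

\emph{Equations.} Substitutions, types and elements of $\Pd$ are equal exactly
when they are equal in $\Cx$, and the operations on them are those of $\Cx$. So
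all equations between them are inherited, including conditional ones such as
regularity and boundary separation. Forgetting $G$ preserves every operation by
construction.
\end{proof}

\subsection{Proof of canonicity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Cx$ be initial. There is a homomorphism $h:\Cx\to\Pd$, and its composite
with $\Pd\to\Cx$ is the identity. Let $M$ be a closed element of $\bool$. Then
$h(M)$ is an element of $\bool$ in the context $(\cdot,\{\id\})$ of $\Pd$, and
it is $M$ itself. Hence $M\in\R(\bool)=\{\true,\false\}$. These two elements
are distinct by Lemma~\ref{lem:heads}(1).
\end{proof}

The cubical model of~\cite{sag19} also accounts for terms with free dimension
variables. We recover that information from the vertices.

\begin{corollary}
In the initial \XTT-algebra, every element $M$ of $\bool$ in a context
$\cdot[i_1]\cdots[i_n]$ is equal to $\true$ or to $\false$.
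\end{corollary}

\begin{proof}
The context denotes $\{*\}$, so $M$ has a single value. We show by induction on
$n$ that $M$ equals the constant with that value. For $n=0$ this follows from
Theorem~\ref{thm:main}. For $n>0$, both ends of $M$ in the direction $i_n$ have
the same value as $M$, so both equal that constant. By boundary separation, so
does $M$.
\end{proof}

\end{document}
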